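\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\bmu}{\boldsymbol{\mu}}

\begin{document}

\title[]{Sharp Spectral Limitations of Quadrature Rules \\ for generic metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} Steinerberger proved that an $n$-point quadrature rule with nonnegative weights on a compact $d$-dimensional manifold is exact for at most the first $c_d n + o(n)$ Laplacian eigenfunctions, where $c_2=4$ and $c_d$ grows like $e^{d/2}$. He asked whether the correct constant is $d+1$. We show that it is for a generic metric on any closed manifold of dimension $d \geq 2$: no rule with real weights integrates more than $(d+1)n$ eigenfunctions, and rules with positive weights attain this number for a set of $n$ of upper density one. For arbitrary metrics, we replace nonnegativity by a polynomial bound on the weights and show that no weaker growth condition suffices.
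\end{abstract}

\maketitle

\section{Introduction}
\subsection{Exact integration.} Let $(M,g)$ be a smooth, closed, connected Riemannian manifold of dimension $d \geq 2$. Let $\phi_0, \phi_1, \dots$ be a real orthonormal basis of eigenfunctions, $-\Delta \phi_j = \lambda_j \phi_j$ with $0 = \lambda_0 < \lambda_1 \leq \dots$. An $n$-point \emph{rule} is a measure $\mu = \sum_{i=1}^n a_i \delta_{x_i}$ with distinct nodes $x_i$ and real weights $a_i \neq 0$. It \emph{integrates the first $k$ eigenfunctions} if
$$ \sum_{i=1}^{n} a_i \phi_j(x_i) = \int_M \phi_j \qquad \mbox{for}~0 \leq j < k.$$
Steinerberger \cite{stein} proved that nonnegative weights force
$$ k \leq c_d n + o(n), \qquad c_d = \frac{(d/2+1)^{d/2+1}}{\Gamma(d/2+1)} = e^{d/2 + O(\log d)}.$$
A rule has $(d+1)n$ parameters, and he asked whether $c_d$ can be replaced by $d+1$. On $\mathbb{S}^2$ this count goes back to McLaren \cite{mclaren} and agrees with the computations of Ahrens \& Beylkin \cite{ahrens}.

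On general manifolds, Brandolini, Gariboldi \& Gigante \cite{bgg} gave another proof of $k \lesssim n$. Rules with $k \gtrsim n$ exist even with equal weights, by Bondarenko, Radchenko \& Viazovska \cite{brv} and Gariboldi \& Gigante \cite{gg}. Better constants in the upper bound have come from linear programming, which needs nonnegative weights. For spheres we refer to Delsarte, Goethals \& Seidel \cite{dgs}, Yudin \cite{yudin}, Cheng \& Yu \cite{cheng} and Salmon \cite{salmon}. For the analogous problem on point processes in $\mathbb{R}^d$ we refer to Cohen, Cohn \& Viazovska \cite{ccv}, whose bound is sharp for $d=8$ and $d=24$. In high dimensions these constants are still exponential in $d$.

The constant $d+1$ cannot hold for every metric. A lattice sphere packing of density $\theta$ gives, by duality, equal-weight rules on a flat torus with $k \sim 2^d \theta n$. Ball \cite{ball} proved that there is always a lattice packing with
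\begin{equation} \label{ball}
2^d \theta \geq 2(d-1)\zeta(d) > d+1,
\end{equation}
and Klartag \cite{klartag} obtained $2^d \theta \gtrsim d^2$.

\subsection{Main results.} Our main result says that such examples are exceptional. We give the space of smooth metrics on $M$ the $C^\infty$ topology. It is a Baire space, and a subset is \emph{residual} if it contains a countable intersection of open dense sets.

\begin{theorem} For every metric in a residual set of metrics on $M$ the following hold.
\begin{enumerate}
\item[(a)] For every $n \geq 1$, an $n$-point rule with real weights integrates at most the first $(d+1)n$ eigenfunctions.
\item[(b)] There are infinitely many $N$ such that, for every $n$ with $N \leq n \leq N^2$, some $n$-point rule with positive weights integrates the first $(d+1)n$ eigenfunctions.
\end{enumerate}
\end{theorem}

Part (a) has no error term and no assumption on the weights. By (b), it cannot be improved by a single eigenfunction, even for positive weights. All our perturbations are conformal, so the theorem also holds within each conformal class.

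The remaining results concern what survives of (a) for an arbitrary metric. On spheres, a classical dimension count gives $k \leq 2^d n + o(n)$ for all real weights (see \cite[Proposition 2.1]{dillon}). It uses the fact that products of eigenfunctions are finite sums of eigenfunctions, which is not available in general. We write $\|\mu\| = \sum_i |a_i|$. For an exact rule with nonnegative weights, $\|\mu\| = \vol(M)$.

\begin{theorem} There is an absolute constant $\kappa > 0$ with the following property. For every metric on $M$ and every $A > 0$, an $n$-point rule with real weights and $\|\mu\| \leq n^A$ integrates at most the first $(1-\kappa)2^d n + o(n)$ eigenfunctions.
\end{theorem}

For $d=2$ this has both a weaker assumption and a smaller constant than the result of \cite{stein}. The assumption on the weights is optimal.

\begin{theorem} Let $w(n) > 0$ satisfy $w(n)/n^A \rightarrow \infty$ for every $A$. Every metric in a dense set of metrics on $M$ admits a sequence of $n_s$-point rules $\mu_s$, with $n_s \rightarrow \infty$ and $\|\mu_s\| \leq w(n_s)$, which integrate the first $k_s$ eigenfunctions, where $k_s/n_s \rightarrow \infty$.
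\end{theorem}

Finally, the growth rate $2^d$ in Theorem 2 cannot be lowered to the rate $e^{d/2}$ of $c_d$. The constant is optimal up to a power of $d$.

\begin{theorem} On the standard torus $\mathbb{T}^d$ there are $n$-point rules, with $n \rightarrow \infty$ and $\|\mu\|$ bounded, which integrate at least the first $(2^{d-6} d^{-9/2} - o(1))n$ eigenfunctions.
\end{theorem}

We do not determine the best constant valid for all metrics and nonnegative weights, which is at least $2^d$ times the optimal lattice packing density. Theorem 1 also leaves open whether the constant for the round sphere $\mathbb{S}^2$ is $3$.

Throughout, $\omega_d$ is the volume of the unit ball in $\mathbb{R}^d$. We use Weyl's law $\#\{j: \lambda_j \leq \Lambda^2\} \sim \omega_d \vol(M) (\Lambda/2\pi)^d$ and the elliptic estimate $\|\phi_j\|_{C^q} \leq C_q (1+\lambda_j)^{(q+d)/2}$. We also use Aronszajn's theorem \cite{aron} that an eigenfunction cannot vanish to infinite order at a point. A quantity is \emph{negligible} if it decays faster than every power of the large parameter at hand. Constants $c, C$ may change from line to line.

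\section{Proof of Theorem 1}
A rapidly oscillating change of the metric near a node affects the quadrature error of a function $f$ through the Taylor series of $f$ at that node. Consequently all errors can be varied independently, and (a) follows by transversality in the manner of Uhlenbeck \cite{uhl} (see \cite{adlt} for recent work in this direction). For (b), we copy the lattice rules from \eqref{ball} to $M$, where they are almost exact, and remove the error by a quantitative form of the same principle. An argument modeled on Terracini's lemma for secant varieties then makes the rules stable under changes of the metric.

\subsection{Changing the metric.} Call an integer $k \geq 2$ a \emph{gap} if $\lambda_{k-1} < \lambda_k$, and let $E_k = E_k(g)$ be the span of $\phi_1, \dots, \phi_{k-1}$. If $\mu$ annihilates $E_k$ and $\mu(1) \neq 0$, then a multiple of $\mu$ integrates the first $k$ eigenfunctions. The metrics for which $k$ is a gap form an open set, on which $E_k(g) \subset C^\infty(M)$ varies continuously.

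The Laplacian of $e^h g$ and its linear part in $h$ are
$$ \Delta_h = e^{-h}\Big(\Delta + \frac{d-2}{2} \nabla h \cdot \nabla\Big), \qquad \dot\Delta_h = -h \Delta + \frac{d-2}{2}\nabla h \cdot \nabla.$$
For a gap $k$ and small $h$, the spectral projection onto $E_k(e^h g)$ is
\begin{equation} \label{riesz}
\Pi_h = \frac{1}{2\pi i} \oint (z + \Delta_h)^{-1} dz,
\end{equation}
where the contour encloses exactly $\lambda_1, \dots, \lambda_{k-1}$. It depends smoothly on $h$ and maps $E_k(g)$ onto $E_k(e^hg)$. Put $\Pi = \Pi_0$ and $R_j = (-\Delta - \lambda_j)^{-1}(1-\Pi)$ for $1 \leq j < k$. Differentiating $\Pi_h^2 = \Pi_h$ and $[\Delta_h, \Pi_h] = 0$ shows that, for $f \in E_k$,
$$ T_{f,\mu}(h) := \frac{d}{ds} \mu(\Pi_{sh} f)\Big|_{s=0} = \sum_{j=1}^{k-1} \langle f, \phi_j \rangle\, \mu(R_j \dot\Delta_h \phi_j).$$
We extend this expression linearly to complex $f$, $\mu$ and $h$.

Fix a cutoff $\chi_0$ that is compactly supported in the open unit ball and equals $1$ near $0$. For $x \in M$, a unit vector $v \in T_xM$, a radius $0 < r \leq r_0(g)$ and $\tau \geq 1$, we define in normal coordinates $y$ at $x$
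$$ \chi(y) = \chi_0(y/r), \qquad \psi(y) = v \cdot y, \qquad h_\tau = \chi e^{i \tau \psi}.$$

\begin{lemma} \label{wkb} There are linear functionals $\beta_l = \beta_l^{x,v}$ on $C^\infty(M)$, $l \geq 1$, such that the following holds for every $Q \geq 2$, with $C$ depending only on $Q$ and $g$. If $k$ is a gap, $f \in E_k$ and $\mu$ has no node in $B(x,r) \setminus \{x\}$, then
\begin{equation} \label{expansion}
\Big| T_{f,\mu}(h_\tau) - \mu(\{x\}) \sum_{l=1}^{Q} \tau^{-l} \beta_l(f) \Big| \leq Y^C \tau^{-Q-1} \|\mu\| \|f\|_{L^2},
\end{equation}
where $Y = 2 + r^{-1} + \lambda_k + (\lambda_k - \lambda_{k-1})^{-1}$. Moreover,
\begin{equation} \label{jets}
\max_{0 \leq l \leq Q-2} |\nabla^l \Delta f(x)| \leq C \max_{1 \leq l \leq Q} \max_{|v|=1} |\beta_l^{x,v}(f)|.
\end{equation}
\end{lemma}

\begin{proof} We have $\dot\Delta_{h_\tau} = e^{i\tau\psi}(\tau S_1 + S_2)$, where
$$ S_1 = i \frac{d-2}{2} \chi \nabla\psi \cdot \nabla, \qquad S_2 = -\chi\Delta + \frac{d-2}{2}\nabla\chi\cdot\nabla.$$
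With $V = 2\nabla\psi\cdot\nabla + (\Delta\psi)$, every differential operator $B$ satisfies
$$ [e^{i\tau\psi}B, \Delta] = e^{i\tau\psi}\left( \tau^2 |\nabla\psi|^2 B - i\tau VB + [B,\Delta]\right).$$
Put $B_{-1} = B_0 = 0$ and $S_l = 0$ for $l \geq 3$, and define $B_l$ recursively by
$$ |\nabla\psi|^2 B_l = iVB_{l-1} - [B_{l-2},\Delta] + S_l.$$
Then $B_l$ is a differential operator of order at most $l$ which annihilates constants. Its coefficients are supported in $B(x,r)$, each of their derivatives is bounded by a power of $Y$, and near $x$ they do not depend on $r$. We set $\beta_l(f) = B_l f(x)$.

Let $p = Q+d+2$ and $X = e^{i\tau\psi}\sum_{l=1}^p \tau^{-l}B_l$. The recursion gives $[X,\Delta] = \dot\Delta_{h_\tau} + \mathcal{E}$ with
$$ \mathcal{E} = \tau^{1-p} e^{i\tau\psi}\left( -iVB_p + [B_{p-1},\Delta] + \tau^{-1}[B_p,\Delta]\right).$$
Since $[X,\Delta]\phi_j = (-\Delta-\lambda_j)X\phi_j$, it follows that
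$$ R_j \dot\Delta_{h_\tau}\phi_j = X\phi_j - \Pi X \phi_j - R_j \mathcal{E}\phi_j.$$
The last two terms are bounded in $L^\infty$ by $Y^C\tau^{-Q-1}$. For the first of them, integrate by parts $Q$ times in each $\langle X\phi_j, \phi_m\rangle$ with $m<k$. For the second, use $\|\mathcal{E}\phi_j\|_{H^d} \leq Y^C\tau^{d+1-p}$, $\|R_j\|_{H^d \rightarrow H^d} \leq CY$ and $H^d \subset L^\infty$. The function $X\phi_j$ vanishes outside $B(x,r)$ and equals $\sum_{l \leq p} \tau^{-l}\beta_l(\phi_j)$ at $x$. Summing over $j < k \leq Y^C$ proves \eqref{expansion}.

We turn to \eqref{jets}. If $d=2$, then $B_1=0$, and for $l \geq 2$ induction gives $B_l = B_l'\Delta$, where $B_l'$ has order $l-2$ and principal part $-(2i\partial_v)^{l-2}$ at $x$. So \eqref{jets} follows by induction on $l$.

If $d \geq 3$, then $\beta_1$ controls $\nabla f(x)$. For $l \geq 2$ the principal part of $B_l$ at $x$ is $-(2i\partial_v)^{l-2}(\Delta_{\mathbb{R}^d} + (d-2)\partial_v^2)$. Let $P$ be the homogeneous Taylor term of $f$ of degree $l$. Up to a bounded combination of derivatives of $f$ at $x$ of orders $1, \dots, l-1$, the number $\beta_l(f)$ is $-(2i)^{l-2}(l-2)!$ times
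$$ \big(\Delta_{\mathbb{R}^d} P + (d-2)l(l-1)P\big)(v) = \big(\Delta_{\mathbb{S}^{d-1}} + l(l+d-2) + (d-2)l(l-1)\big)P(v).$$
The operator on the right is positive definite on the spherical harmonics of degree at most $l$. By induction, $\beta_1, \dots, \beta_Q$ control all derivatives of $f$ at $x$ of orders $1, \dots, Q$, which gives \eqref{jets}.
\end{proof}

\begin{lemma} \label{singular} Consider finitely many gaps $k_t$, functions $f_t \in E_{k_t} \otimes \mathbb{C}$ and finitely supported complex measures $\mu_t$. Suppose that $\sum_t T_{f_t,\mu_t}$ is given by integration against a smooth function. If $\mu_1$ has a node which is not a node of any other $\mu_t$, then $f_1 = 0$.
\end{lemma}

\begin{proof} Let $x$ be that node and fix a small $r$. The integral of $h_\tau$ against a smooth function is negligible as $\tau \rightarrow \infty$, so \eqref{expansion} gives $\beta_l^{x,v}(f_1) = 0$ for all $l$ and $v$. By \eqref{jets}, $\Delta f_1$ vanishes to infinite order at $x$. The component of $f_1$ in each eigenspace is a polynomial in $\Delta$ applied to $\Delta f_1$. It therefore vanishes to infinite order at $x$ and is zero.
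\end{proof}

A \emph{system} is a finite family of pairs $(\mu_t,k_t)$, where the $k_t$ are gaps and the $\mu_t$ are nonzero rules with pairwise disjoint sets of nodes. It is \emph{exact} if each $\mu_t$ annihilates $E_{k_t}$. Put $\bmu = (\mu_t)$ and $\mathbf{E} = \bigoplus_t E_{k_t}(g)$, and define $F(h,\bmu) \in \mathbf{E}^*$ by
$$ F(h,\bmu)(f) = \sum_t \mu_t(\Pi_h f_t),$$
where the projection in the $t$-th term belongs to $k_t$. For small $h$, the system is exact for $e^hg$ if and only if $F(h,\bmu) = 0$. The adjoint of $\partial_h F(0,\bmu)$ is $f \mapsto \sum_t T_{f_t,\mu_t}$. By Lemma \ref{singular} it is injective, so
\begin{equation} \label{onto}
\partial_h F(0,\bmu): C^\infty(M) \rightarrow \mathbf{E}^* \quad \mbox{is onto for every system.}
\end{equation}

For the empty system, the next lemma is classical \cite{bando, uhl}.

\begin{lemma} \label{split} Given an exact system and an integer $m$, there are arbitrarily small $h$ such that, for $e^hg$, the system is still exact and $\lambda_0 < \lambda_1 < \dots < \lambda_m$.
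\end{lemma}

\begin{proof} Fix a gap $m' > m$ and suppose that $\lambda_a = \lambda_b$ with $a<b<m'$. Integration by parts gives
$$ \langle \dot\Delta_h \phi_a, \phi_b \rangle = \int_M h \cdot \Big(\lambda_a - \frac{d-2}{4}\Delta\Big)(\phi_a\phi_b).$$
This functional has a smooth density, which is nonzero because $\phi_a\phi_b \not\equiv 0$ and the operator in parentheses is positive. By Lemma \ref{singular} it is not of the form $\sum_t T_{f_t,\mu_t}$. So it is nonzero on some $h \in \ker \partial_h F(0,\bmu)$. By \eqref{onto} and the implicit function theorem, $h$ is the initial velocity of a smooth curve of conformal factors along which the system stays exact. To first order, the eigenvalue $\lambda_a$ splits according to the eigenvalues of the symmetric matrix of $-\dot\Delta_h$ on its eigenspace, and this matrix is not scalar. A small step along the curve thus increases the number of distinct values among $\lambda_0, \dots, \lambda_{m'-1}$. Finitely many steps suffice.
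\end{proof}

\subsection{The upper bound.}
\begin{proof}[Proof of Theorem 1(a)] Fix $n$ and put $k = (d+1)n+1$. The $n$-point rules of total mass $1$ form a manifold $Z$ of dimension $(d+1)n-1 = \dim E_k - 1$. For a compact set $Z' \subset Z$, consider the metrics for which $k$ is a gap and no $\mu \in Z'$ annihilates $E_k$. They form an open set, and we claim that it is dense.

By Lemma \ref{split} we may start from a metric for which $k$ is a gap. By \eqref{onto} and compactness, there is a finite-dimensional space $\mathcal{H} \subset C^\infty(M)$ such that $F$ is a submersion on a neighborhood of $\{0\} \times Z'$ in $\mathcal{H} \times Z$. Its zero set there is a manifold of dimension $\dim \mathcal{H} - 1$, whose projection to $\mathcal{H}$ has measure zero. Any small $h$ outside this projection gives a metric in our set. Now intersect over all $n$ and over a countable exhaustion of each $Z$ by compact sets.
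\end{proof}

\subsection{Lattice rules on a manifold.} We need two estimates. The first one says that plane waves are almost orthogonal to eigenfunctions of a different frequency.

\begin{lemma} \label{wave} Let $b$ be smooth and compactly supported in a chart, and let $\delta > 0$. If $\xi \in \mathbb{R}^d$ satisfies $|\lambda_j - |\xi|_g^2| \geq \delta(\lambda_j + |\xi|^2)$ on the support of $b$, then for every $m$
$$ \Big| \int_M b\, e^{i\xi\cdot x}\phi_j \Big| \leq C (1 + \lambda_j + |\xi|^2)^{-m},$$
with $C$ independent of $j$ and $\xi$.
\end{lemma}

\begin{proof} We may assume that $\rho^2 = \lambda_j + |\xi|^2 \geq 1$. Put $q = \lambda_j - |\xi|_g^2$. On the support of $b$, the function $1/q$ and each of its derivatives are $O(\rho^{-2})$. Hence
$$ (\Delta + \lambda_j)(e^{i\xi\cdot x} b/q) = e^{i\xi\cdot x}(b - b_1), \qquad \|b_1\|_{C^l} \leq C_l \rho^{-1}\|b\|_{C^{l+2}},$$
with $\operatorname{supp} b_1 \subset \operatorname{supp} b$. The left side is orthogonal to $\phi_j$, so $b$ may be replaced by $b_1$ in the integral. Repeat this $2m$ times.
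\end{proof}

\begin{lemma} \label{dense} For every $L$ there are $Q$ and $C$ such that the following holds for all large $\Lambda$. If every point of $M$ is within distance $L/\Lambda$ of a finite set $X$, and $u$ is a combination of eigenfunctions with $\lambda_j \leq \Lambda^2$, then
$$ \|u\|_{L^2} \leq C \max_{x \in X} \max_{l < Q} |\nabla^l u(x)|.$$
\end{lemma}

\begin{proof} The operators $(\nabla^l)^*\nabla^l$ and $(-\Delta)^l$ have the same principal symbol. Therefore $\|\nabla^l u\|_{L^2} \leq 2\Lambda^l\|u\|_{L^2}$ once $\Lambda$ is large in terms of $l$. Put $r = L/\Lambda$. The closed balls $B$ of radius $2r$ around a maximal $r$-separated subset of $X$ cover $M$ with overlap at most $C_d$. Denote the maximum in the statement by $J$. Taylor's formula along geodesics and the Sobolev inequality give
$$ \sup_B |u| \leq 3J + \frac{(2r)^Q}{Q!}\sup_B|\nabla^Q u|, \qquad r^d \sup_B |\nabla^Q u|^2 \leq C_d \sum_{l=0}^d r^{2l}\|\nabla^{Q+l}u\|_{L^2(B)}^2.$$
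Here $C_d$ depends only on $d$ once $r$ is small in terms of $Q$, as one sees by applying the Euclidean inequality to each component in normal coordinates. Summing over the balls yields
$$ \|u\|_{L^2} \leq CJ + C_d (1+L)^d \frac{(2L)^Q}{Q!}\|u\|_{L^2}.$$
Choose $Q$ so that the last coefficient is at most $1/2$.
\end{proof}

A \emph{pattern} is a nonzero real measure $\sigma$ on $\mathbb{R}^d$ which is periodic under a lattice, consists of finitely many atoms per period, and has a Fourier series of the form
$$ \sigma = \widehat\sigma_0 + \sum_{|\xi| \geq 1} \widehat\sigma_\xi e^{i\xi\cdot x}.$$
If it has $\varrho$ atoms per unit volume, its \emph{efficiency} is $\gamma(\sigma) = \omega_d/((2\pi)^d\varrho)$. For example, let $\Gamma$ be a lattice with minimal distance $1$ and packing density $\theta$. By Poisson summation, $\sum_{\xi \in \Gamma} e^{i\xi\cdot x}$ is a positive pattern of efficiency $2^d\theta$.

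\begin{proposition} Fix a metric $g$, an exact system (possibly empty), a pattern $\sigma$, a number $0 < \gamma < \gamma(\sigma)$ and a negligible sequence $\epsilon_n > 0$. For every large $N$ there are a function $h_N$, and $n$-point rules $\mu_n$ and integers $k_n \geq \gamma n$ for $N \leq n \leq N^2$, such that:
\begin{enumerate}
\item[(i)] $h_N \rightarrow 0$ in $C^\infty(M)$ as $N \rightarrow \infty$;
\item[(ii)] $\|\mu_n\| \leq C$ and $|\mu_n(1)| \geq \epsilon_n$, and $\mu_n$ is positive if $\sigma$ is;
\item[(iii)] the given pairs and the pairs $(\mu_n,k_n)$ together form an exact system for $e^{h_N}g$.
\end{enumerate}
\end{proposition}

Call an open coordinate cube an \emph{$\varepsilon$-cube} if on it the Riemannian and Euclidean lengths of vectors differ by a factor of at most $1+\varepsilon$. There is a finite cover of $M$ by $\varepsilon$-cubes of total volume at most $(1+\varepsilon)\vol(M)$. There is also a finite family of disjoint $\varepsilon$-cubes of total volume at least $(1-\varepsilon)\vol(M)$. To obtain either, triangulate $M$ finely and lay a much finer grid over each simplex in normal coordinates.

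\begin{proof} \emph{Step 1: almost exact rules.} Fix $\gamma < \gamma' < \gamma(\sigma)$ and a small $\varepsilon > 0$. Take a cover by $\varepsilon$-cubes as above and a subordinate partition of unity $(b_\alpha)$. Given $n$, define $\Lambda$ by $\omega_d\vol(M)(\Lambda/2\pi)^d = \gamma' n$. For shifts $y_{n,\alpha} \in [0,1]^d$ put
$$ \mu_n^0 = \sum_\alpha b_\alpha(x) \sqrt{\det g(x)}\; \sigma(\Lambda(x - y_{n,\alpha})),$$
each term being written in its own chart. An atom of $\sigma$ of mass $a$ at $z$ thus gives a node at $y_{n,\alpha} + z/\Lambda$ with weight $a\Lambda^{-d}b_\alpha\sqrt{\det g}$. We have $\|\mu_n^0\| \leq C$, and the number of nodes is at most $(1+O(\varepsilon))\gamma' n/\gamma(\sigma) < n$.

By Weyl's law there is a $k_n$ with
$$ (1-3\varepsilon)\Lambda \leq \sqrt{\lambda_{k_n}} \leq (1-2\varepsilon)\Lambda, \qquad \lambda_{k_n} - \lambda_{k_n-1} \geq \Lambda^{-d},$$
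and $k_n \geq \gamma n$ if $\varepsilon$ is small. For $1 \leq j < k_n$, the Fourier series of $\sigma$ gives
$$ \mu_n^0(\phi_j) = \sum_\alpha \sum_{|\xi| \geq 1} \widehat\sigma_\xi e^{-i\Lambda\xi\cdot y_{n,\alpha}} \int_M b_\alpha e^{i\Lambda\xi\cdot x}\phi_j.$$
By Lemma \ref{wave} this is negligible, uniformly in $j$ and in the shifts. We obtain $\mu_n$ by adding nodes until there are exactly $n$. The added nodes share equally a total weight $\pm\epsilon_n$, with the plus sign if $\mu_n^0(1) \geq 0$ and the minus sign otherwise. Then (ii) holds, and $\mu_n(\phi_j)$ is still negligible.

Choose all shifts and added nodes independently and uniformly at random. Nodes from the same pair $(n,\alpha)$ are at distance at least $c/N$ from each other. There are $O(N^4)$ nodes in total, and the expected number of other pairs of nodes at distance less than $r$ is $O(N^8r^d)$ for small $r$. We may therefore assume that all nodes, including those of the given system, are at mutual distance at least $r = N^{-5}$.

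\emph{Step 2: a right inverse of polynomial size.} Denote the combined system by $(\mu_t,k_t)$ and give $\mathbf{E}$ the norm $(\sum_t \|f_t\|_{L^2}^2)^{1/2}$. Then $\dim \mathbf{E} \leq N^C$, and $F(0) = F(0,\bmu)$ is negligible in $N$. Let $X_t$ be the set of nodes of $\mu_t$ whose weight is at least $cN^{-2}$ in modulus, with $c$ small. We claim that there are $Q$ and $C$, independent of $N$ and $t$, with
\begin{equation} \label{control}
\|f\|_{L^2} \leq C \max_{x \in X_t}\max_{l \leq Q}\max_{|v|=1}|\beta_l^{x,v}(f)| \qquad \mbox{for}~f \in E_{k_t}.
\end{equation}
For a new rule, $X_t$ is $L/\Lambda$-dense for some fixed $L$, because near each point some $b_\alpha$ is bounded below. The claim then follows from \eqref{jets} and Lemma \ref{dense} applied to $\Delta f$. For one of the finitely many given rules, fix a node $x$. By the proof of Lemma \ref{singular}, the $\beta_l^{x,v}$ have no common kernel on the fixed finite-dimensional space $E_{k_t}$, so finitely many of them control the norm.

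Let $f \in \mathbf{E}$ be a unit vector and put $T_f = \sum_t T_{f_t,\mu_t}$. Some $f_t$ has norm at least $c/N$. Choose $x \in X_t$ and $v$ for this $f_t$ according to \eqref{control}. For all our rules we have $Y \leq N^C$ in Lemma \ref{wkb}, so
$$ T_f(h_\tau) = \sum_{l=1}^Q z_l \tau^{-l} + O(N^{C_1}\tau^{-Q-1}), \qquad \max_l |z_l| \geq cN^{-3},$$
where $z_l = \mu_t(\{x\})\beta_l(f_t)$. By equivalence of norms on polynomials of degree at most $Q$, the sum has modulus at least $cN^{-3}\tau_0^{-Q}$ somewhere on $[\tau_0, 2\tau_0]$, for any $\tau_0 \geq 1$. For $\tau_0 = N^{C_1+4}$ this dominates the error. Taking the real or imaginary part of $h_\tau$, we find a real $h$ with
$$ |T_f(h)| \geq N^{-C_2}, \qquad \|h\|_{C^q} \leq C_q' N^{C_2 q} \quad \mbox{for all}~q.$$
The functions obeying the second set of bounds form a symmetric convex set. Its image under $\partial_hF(0)$ has support function at least $N^{-C_2}$ in every direction, so it contains the open ball of that radius. Choosing preimages of small multiples of the vectors of an orthonormal basis gives a linear right inverse $S$ of $\partial_hF(0)$ with
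$$ \|Sy\|_{C^q} \leq N^{C(q)}|y| \qquad \mbox{for all}~q.$$

\emph{Step 3: removing the error.} For each $k_t$, the contour in \eqref{riesz} can be chosen of length at most $N^C$ and at distance at least $N^{-3}$ from the spectrum. On it, $\|(z+\Delta)^{-1}\|_{H^d \rightarrow H^{d+2}} \leq N^C$. As maps $H^{d+2} \rightarrow H^d$,
$$ \dot\Delta_h = O(\|h\|_{C^{d+1}}), \qquad \Delta_h - \Delta - \dot\Delta_h = O(\|h\|_{C^{d+1}}^2).$$
Hence the Neumann series for $(z+\Delta_h)^{-1}$ converges when $\|h\|_{C^{d+1}} \leq N^{-C_3}$ with $C_3$ large. In this range no eigenvalue crosses a contour, so each $k_t$ remains a gap. Moreover $\Pi_h$ is close to the identity on $E_{k_t}$, and
$$ |F(h) - F(0) - \partial_hF(0)h| \leq N^C\|h\|_{C^{d+1}}^2.$$
Since $F(0)$ is negligible, for large $N$ the continuous map
$$ y \mapsto y - F(Sy) = -F(0) + O(N^C|y|^2)$$
sends the ball $|y| \leq 2|F(0)|$ into itself. It has a fixed point $y$ by Brouwer's theorem. Then $h_N = Sy$ satisfies $F(h_N) = 0$ and is negligible in every $C^q$.
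\end{proof}

\subsection{Equality.}
\begin{proof}[Proof of Theorem 1(b)] Let $\mathcal{O}$ be a nonempty open set of metrics and let $N_0$ be given. We find $N \geq N_0$ and a nonempty open subset of $\mathcal{O}$ on which the required rules exist for all $N \leq n \leq N^2$. This gives an open dense set for each $N_0$, and the intersection of these sets proves (b).

By \eqref{ball} there is a positive pattern of efficiency greater than $d+1$. Apply the Proposition with $\gamma = d+1$ and a large $N \geq N_0$, and then Lemma \ref{split}. We obtain a metric $g \in \mathcal{O}$ and an exact system $(\mu_n, (d+1)n)_{N \leq n \leq N^2}$ in which $\mu_n$ is a probability measure with $n$ nodes. Call any such pair $(g,\bmu)$ a \emph{solution}.

The tuples $\bmu$ of $n$-point probability measures with disjoint sets of nodes form a manifold $Z$, and
$$ \dim Z = \sum_n \left((d+1)n-1\right) = \dim \mathbf{E}.$$
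The annihilator of the image of $\partial_{\bmu}F(0,\bmu)$ is $K = \bigoplus_n K_n$, where
$$ K_n = \left\{ f \in E_{(d+1)n}: \nabla f = 0 \mbox{ and $f$ is constant on the nodes of } \mu_n \right\}.$$
If $K = 0$ for some solution, then $\partial_{\bmu}F$ is invertible. By the implicit function theorem, every metric near $g$ then has a solution, and we are done. So choose a solution for which $m = \dim K$ is minimal and suppose that $m>0$.

By \eqref{onto} there is a finite-dimensional space $\mathcal{H}$ on which $\partial_hF(0,\bmu)$ is onto. Near $(0,\bmu)$, the zero set of $F$ in $\mathcal{H} \times Z$ is a manifold of dimension $\dim\mathcal{H}$ consisting of solutions. Let $\pi$ be its projection to $\mathcal{H}$. The kernel of $d\pi$ is the kernel of $\partial_{\bmu}F$. Its dimension is at least $m$ by minimality, and at most $m$ near $(0,\bmu)$ by semicontinuity. By the constant rank theorem, the fiber $\pi^{-1}(0)$ is locally a manifold of dimension $m$, along which the image of $d\pi$ is constant. At a point $(0,\bmu')$, the annihilator of this image is the restriction to $\mathcal{H}$ of
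$$ W(\bmu') = \Big\{ \sum_n T_{f_n,\mu_n'} : f_n \in K_n' \Big\},$$
where $K_n'$ is the space $K_n$ belonging to $\mu_n'$.

Fix a short path in the fiber from $\bmu$ to some $\bmu' \neq \bmu$. Each of its points is a solution with minimal $\dim K$, so the preceding argument applies there, and with any larger finite-dimensional $\mathcal{H}$. Thus $W(\bmu)$ and $W(\bmu')$ have the same restriction to every such $\mathcal{H}$. As they are finite-dimensional, $W(\bmu) = W(\bmu')$.

Choose $n$ with $\mu_n' \neq \mu_n$. Then $K_n \neq 0$, since otherwise $\mu_n$ would be an isolated solution of its equations. The dimensions of the $K_t$ are upper semicontinuous and have constant sum along the path, so $K_n' \neq 0$ as well. For $0 \neq f \in K_n'$ we can write
$$ T_{f,\mu_n'} = \sum_t T_{f_t,\mu_t} \qquad \mbox{with}~f_t \in K_t.$$
Since the path is short, $\mu_n'$ shares no node with $\mu_t$ for $t \neq n$. Lemma \ref{singular} shows that $f_t = 0$ for $t \neq n$, and that every node of $\mu_n'$ is a node of $\mu_n$. Hence the two rules have the same nodes and $K_n' = K_n$. By Lemma \ref{singular} again, $f_n$ is determined by $f$, so $f \mapsto f_n$ is a linear map of $K_n$ to itself. Let $f$ be a complex eigenvector of this map, with eigenvalue $\alpha$. Then
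$$ T_{f,\,\mu_n' - \alpha\mu_n} = 0,$$
and Lemma \ref{singular} forces $\mu_n' = \alpha\mu_n$. Both are probability measures, so $\mu_n' = \mu_n$, a contradiction.
\end{proof}

\section{Proof of Theorem 2}
We bound the number of nodes in a small cube from below by the rank of a moment matrix. The frequencies in a single ball give the constant $2^d$, as in the classical dimension count. Comparing two nearby balls gives more.

\begin{proof} \emph{Step 1: some geometry.} Let $r = \sqrt{2/d}$ and $\delta = 1/20$, and let $P$ be the orthogonal projection onto $\mathbb{R}^2 \times \{0\} \subset \mathbb{R}^d$. Choose $z_+, z_-$ in this plane with $|z_\pm| = r$ and $|z_+ - z_-| = r/2$, so that $z_+\cdot z_- = 7r^2/8$. Let $D_\pm$ be the closed unit ball around $z_\pm$, and put
\begin{align*}
\Omega &= \{\xi : |P\xi| \leq \delta r,~ 1 < |\xi - z_\pm|^2 \leq 1 + \delta r^2 \mbox{ for both signs}\},\\
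S_\pm &= \{\eta \in D_\pm : |\xi - \eta| > 2 \mbox{ for some } \xi \in \Omega\}.
\end{align*}
The set $\Omega$ is disjoint from $D_\pm$. It has diameter at most $2$, since $|\xi|^2 \leq 1 + 3\delta r^2 - r^2 < 1$ on $\Omega$. If $\eta \in S_\pm$ and $\xi$ is as in the definition, the parallelogram law gives $|\xi + \eta - 2z_\pm|^2 < 2\delta r^2$. Hence
$$ |P\eta - 2z_\pm| \leq (\sqrt{2\delta} + \delta)r < 3r/8,$$
so $S_+$ and $S_-$ are disjoint. Moreover $(\eta - z_\pm)\cdot z_\mp \geq 7r^2/8 - 3r^2/8 = r^2/2$, which gives $|\eta - z_+ - z_-| \leq 1$. Thus $S_+ \cup S_-$ has diameter at most $2$.

We also have $|\Omega| \geq c_0\omega_d$ for an absolute constant $c_0 > 0$. For $d=2$, the point $-t(z_+ + z_-)$ is interior to $\Omega$ for small $t>0$. For $d \geq 3$, $\Omega$ contains all $(x,y) \in \mathbb{R}^2 \times \mathbb{R}^{d-2}$ with $|x| \leq \delta r/10$ and $\delta r^2/4 \leq |y|^2 - 1 + r^2 \leq 3\delta r^2/4$. Since $\omega_{d-2} = d\omega_d/2\pi$ and $(1-2/d)^{d/2-1} \geq 1/e$, this set has volume at least $\delta^3\omega_d/(600e)$.

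\emph{Step 2: the moment matrix.} Let $\mu$ integrate the first $k$ eigenfunctions and put $\Lambda = \sqrt{\lambda_k}$. We may assume that $k \geq n$, so that $\|\mu\| \leq C\Lambda^{dA}$. Fix a small $\varepsilon>0$ and an $\varepsilon$-cube $U$, and let $s$ be $1-\varepsilon$ times its side length. Choose $\chi \in C_c^\infty(U)$ whose translates by $s\mathbb{Z}^d$ sum to $1$. Put $b = s^{-d}\chi/\sqrt{\det g}$ and $R = (1-2\varepsilon)s\Lambda/4\pi$. For $\xi,\eta$ in the grid $R^{-1}\mathbb{Z}^d$, restricted to $\Omega \cup D_+ \cup D_-$, define
$$ H_{\xi\eta} = \mu\big(b\, e^{2\pi i R(\xi-\eta)\cdot x/s}\big).$$
The rank of $H$ is at most the number of nodes in $U$, and $\|H\| \leq \Lambda^C$. The function to which $\mu$ is applied has integral $\delta_{\xi\eta}$. If $|\xi-\eta| \leq 2$, then by Lemma \ref{wave} the part of its eigenfunction expansion with $j \geq k$ is negligible in $L^\infty$. Therefore
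\begin{equation} \label{near}
H_{\xi\eta} - \delta_{\xi\eta} \mbox{ is negligible in $\Lambda$, uniformly for } |\xi-\eta| \leq 2.
\end{equation}

\emph{Step 3: the rank.} Let $\#$ count grid points. We claim that, for large $\Lambda$,
$$ 2\rank H \geq \#\Omega + \#D_+ + \#D_-.$$
The vectors in $\ker H$ supported in $\Omega \cup D_\pm$ form a space of dimension at least $\#\Omega + \#D_\pm - \rank H$. Write such a vector as $f + f_\pm$, with $f$ supported in $\Omega$ and $f_\pm$ in $D_\pm$. The rows indexed by $D_\pm$ and \eqref{near} give $|f_\pm| \leq \Lambda^C|f|$, so $f$ determines the vector. If the claim fails, counting dimensions gives a single unit vector $f$ for which both $f + f_+$ and $f+f_-$ lie in $\ker H$.

The rows indexed by $D_\pm \setminus S_\pm$ show that $f_\pm$ is negligible outside $S_\pm$. Since $H(f_+ - f_-) = 0$, the matrix $H$ maps $f_+1_{S_+} - f_-1_{S_-}$ to a negligible vector. As $S_+ \cup S_-$ has diameter at most $2$, \eqref{near} shows that $f_+1_{S_+} - f_-1_{S_-}$ is itself negligible. The two sets are disjoint, so $f_+$ is negligible, and so is $Hf = -Hf_+$. This contradicts \eqref{near} on $\Omega$ and proves the claim.

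Consequently $U$ contains at least $(1 + c_0/2 - o(1))\omega_dR^d$ nodes. Summing over disjoint $\varepsilon$-cubes of total volume at least $(1-\varepsilon)\vol(M)$ and using Weyl's law, we get
$$ n \geq \left(1 + c_0/2 - O(\varepsilon) - o(1)\right)2^{-d}k.$$
Since $\varepsilon$ is arbitrary, the theorem follows with $1-\kappa = (1+c_0/2)^{-1}$.
\end{proof}

\section{Proof of Theorem 3}
Patterns with signs can be arbitrarily efficient if their mean is zero. The Proposition turns them into exact rules of very small total mass, and normalizing that mass is what makes the weights large.

\begin{proof} For $L \geq 1$, the measure
$$ \sigma_L = \sum_{m \in \mathbb{Z}^d} (-1)^{m_1}\delta_{(m_1, Lm_2, \dots, Lm_d)}$$
only has frequencies whose first coordinate is an odd multiple of $\pi$. It is a pattern of efficiency $\omega_dL^{d-1}/(2\pi)^d$, which is unbounded because $d \geq 2$.

Start with any metric $g_0$ and put $\epsilon_n = w(n)^{-1/2}$. Suppose that $(\nu_t,k_t)_{t<s}$ is an exact system for $g_{s-1}$. Apply the Proposition to it with $\gamma = s$, a large $L$ and a large $N = n_s$. Keep only the new rule with $N$ nodes, call it $\nu_s$, and let $k_s \geq sn_s$ be its gap. Then $(\nu_t,k_t)_{t \leq s}$ is exact for $g_s = e^{h_N}g_{s-1}$. If $n_s$ is large enough, then
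$$ \frac{\|\nu_s\|}{|\nu_s(1)|} \leq C_s w(n_s)^{1/2} \leq \frac{w(n_s)}{2\vol(M,g_0)},$$
and each difference $\lambda_{k_t} - \lambda_{k_t-1}$ with $t<s$ retains at least a fraction $1-2^{-s}$ of its size in passing from $g_{s-1}$ to $g_s$.

If the $n_s$ grow fast enough, $g_s$ converges in $C^\infty$ to a metric $g$ which lies in a prescribed neighborhood of $g_0$ and has volume at most $2\vol(M,g_0)$. Each $k_s$ is a gap for $g$, and by continuity $\nu_s$ annihilates $E_{k_s}(g)$. The rules $\mu_s = \vol(M,g)\nu_s/\nu_s(1)$ have the required properties.
\end{proof}

Applied to the positive patterns from \eqref{ball}, the same iteration gives a dense set of metrics carrying positive rules with $\limsup k/n > d+1$. So on no manifold can Theorem 1(a) be extended to an open set of metrics.

\section{Proof of Theorem 4}
We truncate a product of one-dimensional rules, as in the constructions of Smolyak \cite{smolyak} and Hinrichs \& Novak \cite{hinrichs}. Here the nodes move with a formal parameter $u$, which is then removed by extracting coefficients. A similar device is used to pass from border rank to rank \cite{bini}.

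\begin{lemma} \label{formal} For every $m \geq 0$ there are real formal power series $a_j(u), \theta_j(u)$, $0 \leq j \leq m$, with $a_j(0) \neq 0$ and distinct $\theta_j(0) \in (-\pi,\pi)$, such that for all integers $|\xi| \leq m$
$$ G_\xi(u) = \sum_{j=0}^m u^{j^2}a_j(u)e^{i\xi\theta_j(u)}$$
is a polynomial of degree at most $\xi^2+1$ with $G_\xi(1) = \delta_{\xi 0}$.
\end{lemma}

\begin{proof} For $m=0$ take $a_0 = 1$ and $\theta_0 = 0$. Given the series for $m-1$, choose a new point $\vartheta \in (-\pi,\pi)$. For $j<m$, add $u^{m^2-j^2}\alpha_j$ to $a_j$ and $u^{m^2-j^2}\eta_j$ to $\theta_j$. Put $a_m = \alpha_m$ and $\theta_m = \vartheta$. This changes $G_\xi$ by $u^{m^2}\Phi_\xi$, where $\Phi_\xi$ is a power series in $u$ whose coefficients are polynomials in $(\alpha,\eta)$. Its constant term is
$$ \sum_{j<m}\big(\alpha_j + i\xi a_j(0)\eta_j\big)e^{i\xi\theta_j(0)} + \alpha_me^{i\xi\vartheta}.$$
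A nonzero trigonometric polynomial of degree at most $m$ has at most $2m$ zeros, counted with multiplicity. The constant term therefore defines a linear bijection from $\mathbb{R}^{2m+1}$ to the sequences $(\Phi_\xi)_{|\xi| \leq m}$ with $\Phi_{-\xi} = \overline{\Phi_\xi}$. Solving order by order for real series $\alpha_j(u), \eta_j(u)$, we can prescribe the series $\Phi_\xi$ arbitrarily, subject to this symmetry.

Let $p(x) = \prod_{j<m}(1 - \cos(x - \theta_j(0))) = \sum_\xi p_\xi e^{i\xi x}$, so that $p_m \neq 0$. Prescribe $\Phi_\xi = 0$ for $|\xi|<m$. Choose $\Phi_m$ with constant term $\overline{p_m}$ so that the new $G_m$ is a polynomial of degree at most $m^2+1$ vanishing at $1$. Pairing the constant terms with $p$ gives $\alpha_m(0)p(\vartheta) = 2|p_m|^2$, so $a_m(0) \neq 0$.
\end{proof}

\begin{proof}[Proof of Theorem 4] Let $R = d^{3/2}$, $m = \lfloor R \rfloor$ and $D = d^3+d$. For $\xi \in \mathbb{Z}^d$ with $|\xi| \leq R$, the product $\prod_i G_{\xi_i}$ is a polynomial of degree at most $D$ whose coefficients sum to $\delta_{\xi 0}$. Expanding the product shows that the mean of every trigonometric polynomial $f$ with frequencies $|\xi| \leq R$ is
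$$ \sum_{\substack{j \in \{0,\dots,m\}^d \\ |j|^2 \leq D}} \; \sum_{l=0}^{D-|j|^2} [u^l] \; a_{j_1}(u)\cdots a_{j_d}(u) f\big(\theta_{j_1}(u), \dots, \theta_{j_d}(u)\big),$$
where $[u^l]$ denotes the coefficient of $u^l$.

Fix $j$ and put $\ell = D-|j|^2$. Let $q_i$ be the Taylor polynomial of order $\ell$ of $\tan(\theta_{j_i}/2)$. The inner sum does not change if $\theta_{j_i}$ is replaced by $2\arctan q_i$. Along the resulting real curve in $\mathbb{T}^d$, the function $f\prod_i(1+q_i^2)^m$ is a polynomial in $u$ of degree at most $2dm\ell$. By Lagrange interpolation, the inner sum is a fixed real linear combination of the values of $f$ at no more than $2dR(\ell+1)$ points. We obtain a rule which is exact for $|\xi| \leq R$. Its number of nodes $n_0$ satisfies
\begin{align*}
n_0 &\leq 2dR\sum_{l=0}^D \#\{j \in \mathbb{Z}_{\geq 0}^d : |j|^2 \leq l\} \leq 2dR\, 2^{-d}\omega_d\int_0^{D+1}(\sqrt{t}+\sqrt{d})^d dt\\
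&\leq 4R\,2^{-d}\omega_d\big(\sqrt{D+1}+\sqrt{d}\big)^{d+2} \leq 2^{6-d}d^{9/2}\omega_dR^d.
\end{align*}
The last step uses $(1 + 1/d + (d+1)/(2d^3))^{d+2} \leq e^{11/4} < 16$. Now pull the rule back under $x \mapsto Nx$ and divide the weights by $N^d$. The new rule has $N^dn_0$ nodes and the same norm $\|\mu\|$. It is exact for all $(1+o(1))\omega_dN^dR^d$ frequencies with $|\xi| \leq NR$.
\end{proof}

Two quantitative questions remain. The argument with $K$ gives no lower bound on the size of the neighborhood in which a rule persists, and so we do not know whether equality in Theorem 1 holds for all large $n$. We also do not know whether the factor $d^{-9/2}$ separating Theorems 2 and 4 can be removed.

\end{document}
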